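# A flux proof that the Gauss–Bonnet operator of a χ-complete graph is essentially self-adjoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anné and Torki-Hamza proved that $D=d+\delta$ is essentially self-adjoint on every locally finite χ-complete graph. We prove this by adding up Kirchhoff's node law over a single level set. The proof needs no product rule, commutator estimate, Caccioppoli inequality or approximation in graph norm. A small variation treats the Laplacian on 1-forms.

## 1. Introduction

### Setting

Let $V$ be the vertex set of a countable, locally finite graph with vertex weights $c(x)>0$. The edge weights $r(x,y)=r(y,x)$ are positive on edges and zero otherwise. Write $c(U)=\sum_{x\in U}c(x)$. A 1-form is a complex function on oriented edges with $\varphi(y,x)=-\varphi(x,y)$. The $\ell^2$ norms of functions and 1-forms are
$$\|f\|^2=\sum_x c(x)|f(x)|^2,\qquad \|\varphi\|^2=\tfrac12\sum_{x,y}r(x,y)|\varphi(x,y)|^2 .$$
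For arbitrary $f$ and $\varphi$, put
$$df(x,y)=f(y)-f(x),\qquad \delta\varphi(x)=\frac1{c(x)}\sum_y r(x,y)\varphi(y,x).$$
The operators
$$D(f,\varphi)=(\delta\varphi,df),\qquad \Delta_0=\delta d,\qquad \Delta_1=d\delta$$
are taken with the finitely supported elements as their domains.

If $f$ or $\varphi$ has finite support, rearranging a finite sum gives $\langle df,\varphi\rangle=\langle f,\delta\varphi\rangle$. Hence the three operators are symmetric. Each adjoint acts by the same pointwise formula, on those $\ell^2$ elements whose image is in $\ell^2$.

The graph is **χ-complete** [1] if there are finite sets $B_n\uparrow V$, finitely supported functions $\chi_n:V\to[0,1]$ equal to $1$ on $B_n$, and a constant $C>0$ such that
$$\sum_y r(x,y)\,d\chi_n(x,y)^2\le C\,c(x)\qquad\text{for all }x\text{ and }n. \tag{1}$$

**Theorem 1** (Anné–Torki-Hamza [1, Theorem 1]). *On a locally finite χ-complete graph, $D$ is essentially self-adjoint.*

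Connectedness is assumed in [1], but we do not need it.

### Previous proofs

The proofs I know follow two routes.

*Approximation.* The original proof follows Gaffney's method for manifolds and uses Masamune's discrete product formulas [8]. It shows $d_{\min}=d_{\max}$ and $\delta_{\min}=\delta_{\max}$ by multiplying functions by $\chi_n$ and forms by the edge average $\tilde\chi_n$. It then estimates both commutators. Chebbi [3] extends this method to triangulations.

*Caccioppoli's inequality.* Huang, Keller, Masamune and Wojciechowski [4] exclude $\ell^2$ solutions of $\delta du=-\lambda u$, for $\lambda>0$, by testing against $\chi^2u$. Their cutoffs come from an intrinsic metric; see [6, Theorem 11.31] for the relation between the two hypotheses. They obtain $d_{\min}=d_{\max}$, which gives the statement for $D$ by duality. The ground state identity shortens their computation; see Schmidt [11]. Bartmann and Keller [2] use this theory to treat simplicial complexes.

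The second route is the shortest I know, and we use a compressed form of it for $\Delta_0$ in Section 3. Both routes differentiate the product of a cutoff and the unknown, and then control the resulting error.

### What is new

The contribution is the proof in Section 2, in which that product is never formed.

| | Approximation | Caccioppoli | Section 2 |
|---|---|---|---|
| Test objects | $\chi_nf$ and $\tilde\chi_n\varphi$ | $\chi_n^2u$ | $\chi_n$ on one set $U$ |
| Product formulas | for $d$ and for $\delta$ | for $d(\chi_n^2u)$, then completing a square | none |
| Bound for $\Vert u\,d\chi_n\Vert$ by $\Vert u\Vert$ | needed, with its dual | needed | not needed |
| Use of (1) | at every vertex | at every vertex | only its sum over $U$ |

The last row is a real reduction in what must be assumed. Section 4 shows that the proof works under a condition that is also necessary. In particular, it works on graphs where $\Delta_0$ is not essentially self-adjoint, so that the conclusion of the Caccioppoli argument is false.

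Two classical ideas lie behind the proof. The first is that solutions of $\delta du=-u$ obey a maximum principle, which Wojciechowski and Keller–Lenz used along paths; see [5]. The second is that a recurrent network carries no finite-energy flow to infinity, due to T. Lyons [7]. Neither result is invoked.

The only result we quote is the basic criterion [9, Corollary to Theorem VIII.3, and Theorem X.26]:

> A densely defined symmetric operator $A$ is essentially self-adjoint if and only if $\ker(A^*-i)=\ker(A^*+i)=0$. If $A\ge0$, it suffices that $\ker(A^*+\lambda)=0$ for one $\lambda>0$.

## 2. Proof of Theorem 1

In double sums we omit the argument $(x,y)$ of $r$, $du$ and $d\chi_n$.

Suppose that $(f,\varphi)\ne0$ is in $\ell^2$ and satisfies $D^*(f,\varphi)=\pm i(f,\varphi)$. Then $df=\pm i\varphi\in\ell^2$ and $\delta df=-f$. In particular $f\neq0$, so we may rescale to have $f(o)=1$ at some vertex $o$. Put
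$$u=\operatorname{Re}f,\qquad U=\{x:u(x)\ge1\}.$$
Then $o\in U$ and $c(U)\le\|f\|^2<\infty$.

Since $du<0$ on every edge leaving $U$, each $x\in U$ satisfies
$$c(x)\le c(x)u(x)=\sum_{y\in V}r(x,y)\,du(x,y)\le\sum_{y\in U}r(x,y)\,du(x,y). \tag{2}$$
Take $n$ so large that $o\in B_n$. Multiply (2) by $\chi_n(x)$ and sum over $x\in U$:
$$c(o)\le\sum_{x,y\in U}r\,\chi_n(x)\,du=-\frac12\sum_{x,y\in U}r\,d\chi_n\,du. \tag{3}$$
These sums are finite, and the equality follows by exchanging $x$ and $y$.

Now $d\chi_n=0$ on $B_n\times B_n$. So Cauchy–Schwarz and (1) give
$$4c(o)^2\le C\,c(U)\,T_n,\qquad\text{where}\quad T_n=\sum_{(x,y)\notin B_n\times B_n}r\,(du)^2 .$$
But $T_n\to0$, because $du\in\ell^2$. This contradicts $c(o)>0$. ∎

In electrical terms, (2) says that every vertex of $U$ is a source for the current $r\,du$ inside $U$. This current has finite energy, and $U$ has finite volume, so completeness prevents the current from escaping to infinity.

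## 3. The Laplacian

The proof of Theorem 1 is complete. We also prove the corollary drawn from it in [1].

**Theorem 2.** *On a locally finite χ-complete graph, $D^2=\Delta_0\oplus\Delta_1$ is essentially self-adjoint.*

In [1] this is deduced from the proposition following Theorem 1. That proposition asserts, for all connected locally finite graphs, that $D^2$ is essentially self-adjoint whenever $D$ is. The example in Section 4 shows that this implication fails in general, so we argue directly. Both $\Delta_0$ and $\Delta_1$ are nonnegative.

*Proof for $\Delta_1$.* Suppose $0\ne\varphi\in\ell^2$ and $d\delta\varphi=-\varphi$. Then $f=\delta\varphi$ satisfies $df=-\varphi\in\ell^2$ and $\delta df=-f$, and $f\neq0$. Rescale and define $o,u,U,T_n$ as in Section 2. Inequality (2) still holds, and $T_n\to0$.

We no longer know that $c(U)<\infty$, so we multiply (2) by $\chi_n(x)^2$ instead. For $n$ with $o\in B_n$,
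$$M_n:=\sum_{x\in U}c(x)\chi_n(x)^2\le\sum_{x,y\in U}r\,\chi_n(x)^2\,du=-\sum_{x,y\in U}r\,\chi_n(x)\,d\chi_n\,du\le\sqrt{CM_nT_n}.$$
The equality holds because the antisymmetric expression $r\,\chi_n(x)\chi_n(y)\,du$ sums to zero. The last step is Cauchy–Schwarz and (1). Hence $c(o)\le M_n\le CT_n\to0$, a contradiction.

*Proof for $\Delta_0$.* This part is the known Caccioppoli argument [4, 11]. Suppose $u\in\ell^2$ and $\delta du=-Cu$, with $C$ as in (1). We may take $u$ real. On each edge $(x,y)$,
$$du\cdot d(\chi_n^2u)=\big(d(\chi_nu)\big)^2-u(x)u(y)(d\chi_n)^2\ge-\tfrac12\big(u(x)^2+u(y)^2\big)(d\chi_n)^2 .$$
Therefore
$$C\|\chi_nu\|^2=-\langle du,d(\chi_n^2u)\rangle\le\tfrac12\sum_{x,y}r\,u(x)^2(d\chi_n)^2\le\tfrac C2\|u\|^2 .$$
Letting $n\to\infty$ gives $u=0$. ∎

## 4. What the proof uses

Call $U\subset V$ **parabolic** if there are finitely supported functions $\eta_n:U\to\mathbb R$ with
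$$\eta_n\to1\ \text{ pointwise on }U,\qquad \sup_n\sum_{x,y\in U}r\,(d\eta_n)^2<\infty .$$
Edges leaving $U$ are not counted.

**Theorem 3.** *On any locally finite weighted graph, $D$ is essentially self-adjoint if and only if $\{u\ge1\}$ is parabolic for every real $u\in\ell^2$ with $du\in\ell^2$. In particular, it suffices that every set $U$ with $c(U)<\infty$ is parabolic.*

*Proof.* Assume the condition, and suppose that $D$ is not essentially self-adjoint. Define $o,u,U$ as in Section 2, and choose $\eta_n$ for $U$. Replacing $\eta_n$ by $|\eta_n|$, we may assume $\eta_n\ge0$. As in (3),
$$c(o)\eta_n(o)\le-\frac12\sum_{x,y\in U}r\,d\eta_n\,du .$$
On the edges inside $U$, the forms $d\eta_n$ are bounded in $\ell^2$ and tend to zero pointwise. They therefore tend to zero weakly. This gives $c(o)\le0$, a contradiction.

Conversely, let $D$ be essentially self-adjoint, and let $u$ be real with $u,du\in\ell^2$. Then $(u,0)\in\operatorname{Dom}D^*=\operatorname{Dom}\overline D$. So there are finitely supported $u_n$ with $u_n\to u$ and $du_n\to du$ in $\ell^2$, and we may take them real. The functions $\eta_n=\min(u_n,1)$ are finitely supported, tend to $1$ on $\{u\ge1\}$, and satisfy $|d\eta_n|\le|du_n|$. Hence $\{u\ge 1\}$ is parabolic.

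The last assertion follows from $c(\{u\ge1\})\le\|u\|^2$. ∎

Theorem 3 is a close relative of known capacity criteria for Markov uniqueness. See Maz'ya's criterion as discussed in [10], and, for graphs, [4, Theorem 3] and [11, Theorem 6.9]. Its purpose here is to show that the argument of Section 2 loses nothing.

It also covers, for $D$, the setting of Torki-Hamza that requires a separate computation in [1]. There the valence is at most $A$, and (1) is replaced by $r\,(d\chi_n)^2\le C\sqrt{c(x)c(y)}$ on edges. The inequality of arithmetic and geometric means gives
$$\sum_{x,y\in U}r\,(d\chi_n)^2\le AC\,c(U).$$
So every set of finite volume is parabolic.

**Example.** Take the path $V=\{0,1,2,\dots\}$ with $r(k,k+1)=1$ and $c(k)=2^{-k}$. The indicator functions of $\{0,\dots,n\}$ show that every subset is parabolic. Hence $D$ is essentially self-adjoint.

The functions $1$ and $g(k)=k$ lie in $\ell^2$, with $\delta d1=0$ and $\delta dg=-\mathbf 1_{\{0\}}$. Thus both lie in $\operatorname{Dom}\Delta_0^*$, and
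$$\langle\Delta_0^*g,1\rangle=-1\ne0=\langle g,\Delta_0^*1\rangle .$$
So $\Delta_0^*$ is not symmetric, and $D^2$ is not essentially self-adjoint. This is an instance of the known gap between Markov uniqueness and essential self-adjointness [4]. By Theorem 2 this graph is not χ-complete, yet the flux argument applies to it.

## References

1. C. Anné, N. Torki-Hamza, *The Gauß-Bonnet operator of an infinite graph*, Anal. Math. Phys. 5 (2015), 137–159. References are to arXiv:1301.0739.
2. P. Bartmann, M. Keller, *On Hodge Laplacians on general simplicial complexes*, arXiv:2508.07761.
3. Y. Chebbi, *The discrete Laplacian of a 2-simplicial complex*, arXiv:1802.08422.
4. X. Huang, M. Keller, J. Masamune, R. K. Wojciechowski, *A note on self-adjoint extensions of the Laplacian on weighted graphs*, J. Funct. Anal. 265 (2013), 1556–1578; arXiv:1208.6358.
5. M. Keller, D. Lenz, *Dirichlet forms and stochastic completeness of graphs and subgraphs*, J. reine angew. Math. 666 (2012), 189–223.
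6. M. Keller, D. Lenz, R. K. Wojciechowski, *Graphs and Discrete Dirichlet Spaces*, Springer, 2021.
7. T. Lyons, *A simple criterion for transience of a reversible Markov chain*, Ann. Probab. 11 (1983), 393–402.
8. J. Masamune, *A Liouville property and its application to the Laplacian of an infinite graph*, Contemp. Math. 484 (2009), 103–115.
9. M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I and II, Academic Press.
10. D. W. Robinson, *Uniqueness of diffusion operators and capacity estimates*, arXiv:1311.5281.
11. M. Schmidt, *On the existence and uniqueness of self-adjoint realizations of discrete (magnetic) Schrödinger operators*, arXiv:1805.08446.
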